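\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Subspaces of $L_p$ with the maximal projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\neq 2$. Lewis proved in 1978 that every $n$-dimensional subspace of $L_p$ is the range of a projection of norm at most $n^{|1/2-1/p|}$. We find the optimal asymptotic constant in this theorem, for real and complex scalars. The maximal projection constant of an $n$-dimensional subspace of $L_p$ equals
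$$(1+o(1))\Big(\frac{2}{q+2}\Big)^{1/q}\Big(\frac{q}{q+2}\Big)^{1/2}n^{|1/2-1/p|}, \qquad q=\max\Big\{p,\frac{p}{p-1}\Big\}.$$
The upper estimate comes from an explicit bound valid in every dimension. We characterize the subspaces attaining this bound in terms of equiangular tight frames, and obtain the exact maximum for infinitely many pairs $(n,p)$. We also determine the asymptotics of the maximal projection constant of a subspace of $\ell_p^N$ whenever its dimension and codimension both tend to infinity.
\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are over $\K=\mathbb{R}$ or $\K=\mathbb{C}$. If $Y$ is a finite-dimensional subspace of a normed space $X$, then its \emph{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of linear projections from $X$ onto $Y$. We study the quantities
\begin{align*}
\lambda_p(n)&=\sup\{\lambda(Y,L_p(\nu)):\ \nu \text{ a measure},\ Y\subseteq L_p(\nu),\ \dim Y=n\},\\
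\lambda_p(n,N)&=\sup\{\lambda(Y,\ell_p^N):\ Y\subseteq \ell_p^N,\ \dim Y=n\}.
\end{align*}
Unless stated otherwise we assume that $1<p<\infty$ and $p\neq2$. We write $p'=p/(p-1)$ and
$$q=\max\{p,p'\},\qquad s=\min\{p,p'\},\qquad \gamma=\frac12-\frac1q=\frac1s-\frac12 .$$

We begin with the endpoint $p=\infty$, which has received most of the attention. The number $\lambda_\infty(n)$ is the maximal absolute projection constant, and the problem of computing it goes back to Gr\"unbaum \cite{grunbaum}. Kadec and Snobar \cite{kadecsnobar} proved that $\lambda_\infty(n)\le\sqrt n$, and K\"onig \cite{konig} showed that the constant $1$ in front of $\sqrt n$ cannot be lowered. K\"onig, Lewis and Lin \cite{kll} bounded the projection constant in terms of the dimensions of both the subspace and the ambient space. They related the equality case in $\ell_\infty^N$ to equiangular lines. Gr\"unbaum's conjecture $\lambda_\infty(2)=\frac43$ for real scalars was proved by Chalmers and Lewicki \cite{chalmerslewicki}. Der\k{e}gowska and Lewandowska \cite{dl} adapted an inequality of Bukh and Cox \cite{bukhcox} to prove a bound, first stated in \cite{ktj}, which is exact whenever $\K^n$ contains an equiangular set of the largest size allowed by Gerzon's bound. Kobos \cite{kobos} then analysed the equality case of a weighted form of that inequality and described all the extremal spaces in these dimensions. Further recent progress for $p=\infty$ can be found in \cite{dl2, kmmp, stw}.

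For finite $p$ the question is older. Murray \cite{murray} constructed uncomplemented subspaces of $\ell_p$ by showing that $\max_n\lambda_p(n,N)$ is unbounded in $N$. Sobczyk \cite{sobczyk} proved in 1941 that this maximum is at most $\frac12(N^\gamma+1)$. For $N$ a power of $2$, he also found subspaces of dimension $N/2$ whose projection constant is at least $\frac12(N^\gamma-1)$. In 1978 Lewis \cite{lewis} removed the dependence on the ambient space by proving that
\begin{equation}\label{eqlewis}
\lambda_p(n)\le n^{\gamma}.
\end{equation}
Thus the order of growth of $\lambda_p(n)$ is known, while the constant in front of $n^\gamma$ is $2^{\gamma-1}$ in Sobczyk's examples and $1$ in \eqref{eqlewis}. Exact results exist for special subspaces, such as Franchetti's formula \cite{franchetti} for hyperplanes of $L_p[0,1]$. However, as far as we know, the optimal constant in \eqref{eqlewis} has not been determined for any $p$ in our range, and neither has any exact value of $\lambda_p(n)$ with $n\geq 2$. We shall show that the optimal constant is
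$$c_p=\max_{0\le\theta\le1}\theta^{1/q}(1-\theta)^{1/2}=\Big(\frac{2}{q+2}\Big)^{1/q}\Big(\frac{q}{q+2}\Big)^{1/2}.$$
It lies strictly between the two classical constants. For example, $c_4=2^{1/2}3^{-3/4}\approx0.620$, while Sobczyk's constant for $p=4$ is approximately $0.595$.

Our upper bound is expressed through the parameters of equiangular frames. For an integer $n\ge2$ and real numbers $N>n$ and $r>0$, put
$$\varphi=\varphi(n,N)=\sqrt{\frac{N-n}{n(N-1)}},\qquad \sigma_r=1+(N-1)\varphi^r,$$
and
$$\psi_p(n,N)=\frac nN\,\sigma_p^{1/p}\sigma_{p'}^{1/p'}.$$
Unit vectors $w_1,\ldots,w_N\in\K^n$ form an \emph{equiangular tight frame} (ETF) if $\sum_k w_kw_k^*=\frac Nn\id$ and $|\langle w_k,w_l\rangle|$ is the same for all $k\ne l$. The common value is then $\varphi(n,N)$. We shall see that $\psi_p(n,\cdot)$ attains its maximum on $(n,\infty)$ at a single point. We denote this point by $N_p(n)$ and the maximum by $\delta_p(n)$.

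\begin{twr}\label{twrbound}
Let $n\ge2$. Every $n$-dimensional subspace $Y$ of a space $L_p(\nu)$ satisfies
$$\lambda(Y,L_p(\nu))\le\delta_p(n)\le c_pn^\gamma+\frac32 .$$
The equality $\lambda(Y,L_p(\nu))=\delta_p(n)$ holds if and only if $N=N_p(n)$ is an integer and
\begin{equation}\label{eqextremal}
Y=\Big\{\sum_{k=1}^N\langle c,w_k\rangle h_k:\ c\in\K^n\Big\}
\end{equation}
for some ETF $w_1,\ldots,w_N$ in $\K^n$ and some disjointly supported functions $h_1,\ldots,h_N$ of norm one in $L_p(\nu)$.
\end{twr}

The inequality $\delta_p(n)<n^\gamma$ holds for all $n\geq 2$, so this improves \eqref{eqlewis} in every dimension. In Corollary~\ref{corexact} we show that for every ETF with $N\ge2n$, and also for the frame of three vectors in the plane, the equality case occurs for some $p$.

The idea of the proof comes from the treatment of $p=\infty$ in \cite{bukhcox, dl, kobos}. There the subspace is encoded by an isotropic measure, and the modulus $t$ of an inner product is majorized by a combination of $1$, $t^2$, $t^4$ which touches it at $t=\varphi$ and $t=1$. Equality forces an ETF. It is certified by a Chalmers--Metcalf operator which is built from the Gram matrix and acts on the subspace as a scalar. We follow this scheme with the exponents $1,2,4$ replaced by $s,2,q$, and with the measure supplied by Lewis's change of density. One feature of the outcome is different. For $p=\infty$ it pays to have as many equiangular vectors as possible. For finite $p$ the best frames have only about $\frac{q+2}{2}\,n$ vectors, and good approximations to such frames exist in all large dimensions. This gives our main result.

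\begin{twr}\label{twrlimit}
For real as well as complex scalars,
$$\lim_{n\to\infty}\frac{\lambda_p(n)}{n^{\gamma}}=c_p .$$
\end{twr}

The last theorem contains both Sobczyk's situation and that of Lewis. For positive integers $n,m$ let
$$\Phi_p(n,m)=\begin{cases}
c_p\,n^\gamma & \text{if } m\ge \frac q2 n,\\[1mm]
(n+m)^{\gamma-1}\sqrt{nm} & \text{if } \frac2q n\le m\le\frac q2 n,\\[1mm]
c_p\,m^\gamma & \text{if } m\le \frac2q n.
\end{cases}$$

\begin{twr}\label{twrcodim}
For all positive integers $n,m$,
$$\lambda_p(n,n+m)\le \Phi_p(n,m)+3\sqrt{\Phi_p(n,m)}+3 .$$
Moreover, $\lambda_p(n,n+m)/\Phi_p(n,m)\to1$ as $\min\{n,m\}\to\infty$.
\end{twr}

Theorem~\ref{twrbound} is proved in Section~\ref{secbound}. In Section~\ref{secconstr} we construct almost extremal subspaces and deduce Theorem~\ref{twrlimit}. Section~\ref{seccodim} contains the proof of Theorem~\ref{twrcodim}, and Section~\ref{secexact} is devoted to exact values.

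Throughout the paper, inner products are linear in the first variable and $|c|$ is the Euclidean norm of $c\in\K^n$. For a vector $g$ and a functional $f$, the operator $x\mapsto f(x)g$ is denoted by $g\otimes f$. We use the same symbol for the indicator function of a set and for the operator of multiplication by it. The expression $z|z|^{r-2}$ is understood as $0$ at $z=0$.

\section{The upper bound and its equality conditions}\label{secbound}

Fix $n\ge2$. For real $N\in(n,\infty)$ let $T_N$ be a random variable which equals $1$ with probability $1/N$ and $\varphi(n,N)$ otherwise. We include the two limiting cases: $T_n$ equals $1$ with probability $1/n$ and $0$ otherwise, and $T_\infty$ is the constant $n^{-1/2}$. Then $\E T_N^2=1/n$ for all $N\in[n,\infty]$. For $n<N<\infty$ we have $\E T_N^r=\sigma_r/N$, and so
\begin{equation}\label{eqpsi}
\psi_p(n,N)=n\|T_N\|_q\|T_N\|_s .
\end{equation}
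This formula extends $\psi_p(n,\cdot)$ continuously to the compact interval $[n,\infty]$. With $\theta=n/N$ we have $\varphi^2=\frac{1-\theta}{n-\theta}$, so $\varphi$ is strictly increasing in $N$.

\begin{lem}\label{lemmoment}
Let $T$ be a random variable with values in $[0,1]$ and $\E T^2=1/n$. Then there exists $N\in[n,\infty]$ such that $\E T^q=\E T_N^q$ and $\E T^s\le\E T_N^s$. If $\E T^s=\E T_N^s$, then $T$ has the same distribution as $T_N$.
\end{lem}

\begin{proof}
Since $q>2$, we have $n^{-q/2}\le\E T^q\le1/n$. Equality on the left means that $T$ is constant, and equality on the right means that $T\in\{0,1\}$ almost surely. In these cases $T$ is distributed as $T_\infty$ or $T_n$, respectively. Otherwise, by continuity, $\E T^q=\E T_N^q$ for some $N\in(n,\infty)$. Let $\varphi=\varphi(n,N)\in(0,1)$.

The three linear conditions $Q(\varphi)=Q'(\varphi)=Q(1)=0$ are satisfied by some non-zero function
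$$Q(t)=a_0+a_1t^s+a_2t^2+a_3t^q .$$
By Descartes' rule of signs for real exponents (see \cite[Part V]{polyaszego}), the number of positive zeros of $Q$, counted with multiplicity, is at most the number of sign changes in $(a_0,a_1,a_2,a_3)$. Hence the coefficients are non-zero and alternate in sign, the zero at $\varphi$ is exactly double, and there are no positive zeros other than $\varphi$ and $1$. We may assume that $a_0>0>a_1$. Then $Q\ge0$ on $[0,1]$, with equality only at $\varphi$ and $1$. Therefore
$$0\le\E Q(T)=\E Q(T)-\E Q(T_N)=a_1(\E T^s-\E T_N^s),$$
which is the required inequality. In the case of equality, $T\in\{\varphi,1\}$ almost surely, and the condition $\E T^2=1/n$ determines the two probabilities.
\end{proof}

\begin{lem}\label{lempsi}
The function $\psi_p(n,\cdot)$ attains its maximum $\delta_p(n)$ on $[n,\infty]$ at exactly one point $N_p(n)$, and $n<N_p(n)<\infty$. Moreover, $\delta_p(n)<n^\gamma$ and $\delta_p(n)\le c_pn^\gamma+\frac32$.
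\end{lem}

\begin{proof}
The function equals $1$ at both endpoints. At the remaining points it is greater than $1$, because H\"older's inequality $\E T_N^2\le\|T_N\|_q\|T_N\|_s$ is strict when $T_N$ takes two distinct positive values. Suppose that there are two maximum points $N_1\neq N_2$, and let the distribution of $T$ be the average of the distributions of $T_{N_1}$ and $T_{N_2}$. By concavity of the logarithm, $n\|T\|_q\|T\|_s\ge\delta_p(n)$. Thus equality holds in Lemma~\ref{lemmoment}. This is impossible, as $T$ takes three different values.

For $n<N<\infty$ we have $\|T_N\|_q<n^{-1/q}$ and $\|T_N\|_s\le n^{-1/2}$, so $\delta_p(n)<n^\gamma$. To prove the last estimate, put $\theta=n/N$ and note that
$$\frac nN\big(1+(N-1)\varphi^2\big)=1,\qquad \frac nN\,\varphi\sqrt{N-1}=\sqrt{\theta(1-\theta)}.$$
Since $\sigma_r^{1/r}\le1+(N-1)^{1/r}\varphi$ for $r\ge1$, it follows that
\begin{align*}
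\psi_p(n,N)&\le1+\sqrt{\theta(1-\theta)}\,\big((N-1)^\gamma+(N-1)^{-\gamma}\big)\\
&\le\frac32+\sqrt{\theta(1-\theta)}\,N^\gamma=\frac32+\theta^{1/q}(1-\theta)^{1/2}n^\gamma\le \frac32+c_pn^\gamma . \qedhere
\end{align*}
\end{proof}

All our lower bounds rely on the elementary half of trace duality. It is the inequality behind the Chalmers--Metcalf operator \cite{chalmersmetcalf}; compare \cite[Lemma~3.4]{kobos}.

\begin{lem}\label{lemcm}
Let $Y$ be a subspace of a finite-dimensional normed space $X$. If the operator $E=\sum_k g_k\otimes f_k$ on $X$ satisfies $E(Y)\subseteq Y$, then
$$|\tr (E|_Y)|\le\lambda(Y,X)\sum_k\|g_k\|\,\|f_k\| .$$
\end{lem}

\begin{proof}
For any projection $P$ onto $Y$, the operator $EP$ takes values in $Y$ and agrees with $E$ on $Y$. Hence $\tr(E|_Y)=\tr(EP)=\sum_kf_k(Pg_k)$.
\end{proof}

We shall use Lewis's lemma (see \cite{lewis} or \cite[Section III.B]{wojtaszczyk}) in the following form. Every $n$-dimensional subspace of $L_p(\nu)$ has a basis $v_1,\ldots,v_n$ such that, with $F=(\sum_i|v_i|^2)^{1/2}$,
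\begin{equation}\label{eqposition}
\int_{\{F>0\}}v_i\overline{v_j}\,F^{p-2}\,d\nu=\frac{\delta_{ij}}n\qquad\text{for }1\le i,j\le n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{twrbound}]
We start with the estimate. Choose a basis of $Y$ as in \eqref{eqposition}. Then $d\mu=F^pd\nu$ is a probability measure on $\{F>0\}$. Restriction to this set is a norm-one projection on $L_p(\nu)$, and $f\mapsto f/F$ maps its range isometrically onto $L_p(\mu)$. Put $u=F^{-1}(\overline{v_1},\ldots,\overline{v_n})$. The image of $Y$ is the space
$$Y_0=\{y_c:\ c\in\K^n\},\qquad \text{where } y_c=\langle c,u\rangle,$$
and $\lambda(Y,L_p(\nu))\le\lambda(Y_0,L_p(\mu))$. We have $|u|=1$ everywhere and
\begin{equation}\label{eqisotropic}
\int y_c\overline{y_{c'}}\,d\mu=\frac1n\langle c,c'\rangle .
\end{equation}
In other words, the distribution of $u$ is an isotropic measure on the unit sphere.

Let $P$ be the projection onto $Y_0$ which is orthogonal in $L_2(\mu)$. It is defined on $L_p(\mu)$, since $Y_0$ consists of bounded functions. Take $g\in L_p(\mu)$ and write $Pg=\kappa y_c$, where $\kappa\geq 0$ and $|c|=1$. By \eqref{eqisotropic} and H\"older's inequality,
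\begin{equation}\label{eqholder}
\frac\kappa n=\int g\,\overline{y_c}\,d\mu\le\|g\|_p\|y_c\|_{p'} .
\end{equation}
The random variable $T=|y_c|$ satisfies the assumptions of Lemma~\ref{lemmoment}. Together with \eqref{eqpsi} this gives
\begin{equation}\label{eqchain}
\|Pg\|_p=\kappa\|y_c\|_p\le n\|y_c\|_p\|y_c\|_{p'}\|g\|_p\le\delta_p(n)\|g\|_p .
\end{equation}
Thus $\|P\|\le\delta_p(n)$, and the second estimate of the theorem is contained in Lemma~\ref{lempsi}.

We turn to the necessity of the equality conditions. Suppose that $\lambda(Y,L_p(\nu))=\delta$, where $\delta=\delta_p(n)$. Then every projection from $L_p(\mu)$ onto $Y_0$ has norm at least $\delta$. Write $N=N_p(n)$ and $\varphi=\varphi(n,N)$. Let $\mathcal C$ be the set of unit vectors $c$ for which $|y_c|$ is distributed as $T_N$. For $c\in\mathcal C$, the set
$$\Omega_c=\{|y_c|=1\}=\{u\text{ is a unimodular multiple of }c\}$$
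has measure $1/N$, and $|y_c|=\varphi$ almost everywhere outside it. Non-proportional vectors give disjoint sets. Hence $\mathcal C$ consists of the unimodular multiples of some pairwise non-proportional vectors $w_1,\ldots,w_M$, where $0\le M\le N$. Evaluating $|y_{w_k}|$ on $\Omega_{w_l}$, we see that $|\langle w_k,w_l\rangle|=\varphi$ for $k\neq l$.

We claim that $M=N$. Suppose that $M<N$, let $\chi$ be the indicator of $\bigcup_k\Omega_{w_k}$, and put
$$R=P\chi(\id-P).$$
For every real $t$, the operator $P+tR$ is a projection onto $Y_0$. Choose non-zero numbers $t_j\to0$ whose sign is opposite to that of $p'-2$. A finite-rank operator on a reflexive space attains its norm. So there are norm-one vectors $g_j\in L_p(\mu)$ and norm-one functionals $f_j\in Y_0^*$ such that
$$\delta\le\|(P+t_jR)g_j\|_p=f_j\big((P+t_jR)g_j\big)\le\delta+t_j\re f_j(Rg_j).$$
After passing to a subsequence, $g_j\to g$ weakly and $f_j\to f$. Then $Pg_j\to Pg$ and $Rg_j\to Rg$ in norm. Consequently $\|g\|_p\le1$, $f(Pg)=\|Pg\|_p\geq\delta$ and
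\begin{equation}\label{eqsign}
(p'-2)\re f(Rg)\le0 .
\end{equation}
In particular, equality holds in \eqref{eqholder} and \eqref{eqchain} for this $g$. By Lemmas~\ref{lemmoment} and~\ref{lempsi}, $Pg$ is a positive multiple of $y=y_c$ for some $c\in\mathcal C$.

Let $e$ be equal to $y$ on $\Omega_c$ and to $0$ elsewhere. For all $c'\in\K^n$ we have $\int y_{c'}\overline e\,d\mu=\frac1N\langle c',c\rangle$, so $Pe=\frac nNy$ by \eqref{eqisotropic}. For $r>1$,
\begin{equation}\label{eqpower}
y|y|^{r-2}=\varphi^{r-2}y+(1-\varphi^{r-2})e,\qquad\text{and hence}\qquad P\big(y|y|^{r-2}\big)=\frac nN\sigma_r\,y .
\end{equation}
Equality in \eqref{eqholder} means that $g$ is a positive multiple of $y|y|^{p'-2}$. As $Ry=0$, the vector $Rg$ is a positive multiple of $(1-\varphi^{p'-2})Re$. Since $L_p(\mu)$ is smooth, $f$ is the unique norming functional of $y$, and it is represented by a positive multiple of $y|y|^{p-2}$. By \eqref{eqpower}, its action on $Y_0$ is a positive multiple of $x\mapsto\int x\overline y\,d\mu$. Finally,
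\begin{align*}
\int (Re)\,\overline y\,d\mu&=\int\chi\Big(e-\frac nNy\Big)\overline y\,d\mu=\frac1N-\frac nN\int\chi|y|^2d\mu\\
&=\frac nN\int(1-\chi)|y|^2d\mu=\frac nN\varphi^2\Big(1-\frac MN\Big)>0 .
\end{align*}
Thus $f(Rg)$ is real and has the same sign as $1-\varphi^{p'-2}$, that is, the sign of $p'-2$. This contradicts \eqref{eqsign} and proves the claim.

It follows that $N$ is an integer and that the sets $\Omega_{w_k}$ partition the space up to a null set. By \eqref{eqisotropic}, the equiangular vectors $w_1,\ldots,w_N$ form a tight frame. On $\Omega_{w_k}$ we have $y_c=\langle c,w_k\rangle y_{w_k}$ for every $c$. Therefore \eqref{eqextremal} holds with $h_k$ equal to $N^{1/p}Fy_{w_k}$ on $\Omega_{w_k}$ and to $0$ elsewhere.

It remains to prove sufficiency. The functions $h_k$ span an isometric copy of $\ell_p^N$ containing $Y$, so it is enough to show that $\lambda(Y,\ell_p^N)\ge\psi_p(n,N)$ when $Y$ is the range of the Gram matrix $G$ of an ETF. On $Y$, the matrix $G$ acts as multiplication by $N/n$. For $r>1$, let $G_r$ be obtained by applying $z\mapsto z|z|^{r-2}$ to each entry of $G$. Then
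$$G_r=\varphi^{r-2}G+(1-\varphi^{r-2})\id,\qquad G_r|_Y=\sigma_r\id_Y .$$
Consider $E=G_{p'}G_p=\sum_{k=1}^Ng_k\otimes f_k$, where $g_k$ is the $k$-th column of $G_{p'}$ and $f_k$ is the $k$-th row of $G_p$. We have $\|g_k\|_p=\sigma_{p'}^{1/p}$, $\|f_k\|_{p'}=\sigma_p^{1/p'}$ and $E|_Y=\sigma_p\sigma_{p'}\id_Y$. By Lemma~\ref{lemcm},
$$\lambda(Y,\ell_p^N)\ge\frac{n\,\sigma_p\sigma_{p'}}{N\sigma_{p'}^{1/p}\sigma_p^{1/p'}}=\psi_p(n,N),$$
and the proof is complete.
\end{proof}

\section{Subspaces with an almost maximal projection constant}\label{secconstr}

Theorem~\ref{twrbound} suggests looking for ETFs with $n/N$ close to $2/(q+2)$. Real ETFs are subject to strong arithmetic restrictions, so we construct a substitute, which works for every rational value of this ratio. It is a variant of the construction of Steiner ETFs \cite{goethalsseidel, fmt}, in which the blocks of a design are replaced by copies of a signed Johnson graph. The signing in the next lemma is the standard one given by the boundary operator of a simplex.

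\begin{lem}\label{lemjohnson}
Let $1\le j<l$ be integers, $V=\binom lj$ and $\Delta=j(l-j)$. There exists a real symmetric $V\times V$ matrix $W$ with entries in $\{0,\pm1\}$ and zero diagonal, which has exactly $\Delta$ non-zero entries in each row and has the eigenvalue $l-j$ with multiplicity $\frac jlV$.
\end{lem}

\begin{proof}
Let $\omega=e_1+\ldots+e_l\in\mathbb{R}^l$, and let $D$ be the operator $\xi\mapsto\omega\wedge\xi$ on the exterior algebra of $\mathbb{R}^l$. Then $D^2=0$ and $DD^*+D^*D=l\cdot\id$. Hence the restriction $L$ of $DD^*$ to the $j$-th exterior power is symmetric and satisfies $L^2=lL$. In the standard basis, indexed by the $j$-element subsets of $\{1,\ldots,l\}$, the diagonal entries of $L$ are equal to $j$. The entry corresponding to two different subsets is $\pm1$ if they share $j-1$ elements, and $0$ otherwise. Computing the trace, we find that the eigenvalue $l$ of $L$ has multiplicity $\frac jlV$. We take $W=L-j\cdot\id$.
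\end{proof}

We need two classical existence results. Wilson's theorem \cite{wilson} states that if a graph has $b\geq1$ edges and the greatest common divisor of its degrees is $\Delta$, then the edge set of the complete graph $K_v$ can be partitioned into copies of this graph for all sufficiently large $v$ such that $b\mid\binom v2$ and $\Delta\mid v-1$. Paley \cite{paley} constructed a Hadamard matrix of order $\pi+1$ for every prime $\pi\equiv3\pmod4$. By the prime number theorem for arithmetic progressions, the smallest order of a Hadamard matrix which is at least $r$ is therefore $(1+o(1))r$ as $r\to\infty$.

\begin{lem}\label{lemmatrix}
Let $\theta\in(0,1)$ be rational. There exist positive integers $n_i<N_i$ with $N_i\to\infty$, $N_{i+1}/N_i\to1$ and $n_i/N_i\to\theta$, such that
$$\lambda_p(n_i,N_i)\ge(1-o(1))\sqrt{\theta(1-\theta)}\,N_i^\gamma .$$
\end{lem}

\begin{proof}
Write $\theta=j/l$ and take $W$, $V$, $\Delta$ from Lemma~\ref{lemjohnson}. The non-zero entries of $W$ define a $\Delta$-regular graph with $V\Delta/2$ edges. Let $v$ run through the sufficiently large integers congruent to $1$ modulo $V\Delta$. By Wilson's theorem, $K_v$ can be partitioned into copies $\Gamma$ of this graph. Every vertex lies in $r=(v-1)/\Delta$ copies, and there are $vr/V$ copies in total. Let $W^\Gamma$ be the matrix $W$ transferred to the vertex set of $\Gamma$ and extended by zeros to a $v\times v$ matrix.

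Take a Hadamard matrix of order $H\geq r$ with $H=(1+o(1))r$. For each vertex $x$, assign distinct columns $\varepsilon_{x,\Gamma}\in\{\pm1\}^H$ of this matrix to the $r$ copies $\Gamma$ containing $x$. Put $\varepsilon_{x,\Gamma}=0$ for the other copies. Let $N=vH$, and define an $N\times N$ matrix $S$, made of $H\times H$ blocks, by
$$S_{xy}=\sum_\Gamma W^\Gamma_{xy}\,\varepsilon_{x,\Gamma}\,\varepsilon_{y,\Gamma}^{*}.$$
At most one term of this sum is non-zero, so $S$ is a symmetric matrix with entries in $\{0,\pm1\}$.

For a vector $\xi\in\K^v$ supported on the vertices of $\Gamma$, let $U_\Gamma\xi=(\xi_x\varepsilon_{x,\Gamma})_x\in\K^N$. Distinct columns of a Hadamard matrix are orthogonal. Hence the injective maps $U_\Gamma$ have pairwise orthogonal ranges, and
$$SU_\Gamma\xi=H\,U_\Gamma W^\Gamma\xi .$$
It follows that $S$ acts as multiplication by $H(l-j)$ on a subspace $Y$ of dimension $n=\theta V\cdot vr/V=\theta vr$.

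The rows and columns of $S$ have $\ell_q$-norm at most $N^{1/q}$. We decompose $S$ into $N$ operators of rank one, using its columns if $p=q$ and its rows if $p'=q$. In both cases Lemma~\ref{lemcm} yields
$$\lambda(Y,\ell_p^N)\ge nH(l-j)N^{-1-1/q}.$$
As $v\to\infty$ we have $N\sim v^2/\Delta$, $n\sim\theta N$ and $H\sim\sqrt{N/\Delta}$. The right-hand side is therefore asymptotic to
$$\theta\sqrt{\frac{l-j}{j}}\,N^{1/2-1/q}=\sqrt{\theta(1-\theta)}\,N^\gamma .$$
Since $v$ runs through an arithmetic progression, the ratio of consecutive values of $N$ tends to $1$.
\end{proof}

\begin{lem}\label{lemlower}
Let $\theta\in(0,1)$ and let $M\to\infty$ along a sequence of real numbers. Suppose that integers $n,m$, depending on $M$, satisfy $n\ge(1-o(1))\theta M$ and $m\ge(1-o(1))(1-\theta)M$. Then
$$\lambda_p(n,n+m)\ge(1-o(1))\sqrt{\theta(1-\theta)}\,M^\gamma .$$
\end{lem}

\begin{proof}
We first note that
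\begin{equation}\label{eqmonotone}
\lambda_p(n,n+m)\ge\lambda_p(n',n'+m')\qquad\text{for } n'\le n \text{ and } m'\le m.
\end{equation}
Indeed, given an $n'$-dimensional subspace $Y'\subseteq\ell_p^{n'+m'}$, consider the subspace $Y'\oplus\ell_p^{n-n'}\oplus\{0\}$ of $\ell_p^{n'+m'}\oplus_p\ell_p^{n-n'}\oplus_p\ell_p^{m-m'}$. The compression of a projection onto this subspace to the first summand is a projection onto $Y'$.

Fix $\varepsilon\in(0,\frac12)$ and a rational $\theta'\in(0,1)$ such that both $\theta'/\theta$ and $(1-\theta')/(1-\theta)$ lie in $(1-\varepsilon,1+\varepsilon)$. Apply Lemma~\ref{lemmatrix} to $\theta'$, and choose $i$ depending on $M$ so that $N_i\sim(1-2\varepsilon)M$. Since $(1+\varepsilon)(1-2\varepsilon)<1$, we have $n_i\le n$ and $N_i-n_i\le m$ for large $M$. By \eqref{eqmonotone},
$$\lambda_p(n,n+m)\ge(1-o(1))(1-\varepsilon)(1-2\varepsilon)^\gamma\sqrt{\theta(1-\theta)}\,M^\gamma .$$
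As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twrlimit}]
Apply Lemma~\ref{lemlower} with $\theta=\frac2{q+2}$, $M=n/\theta$ and $m=\lceil(1-\theta)M\rceil$. This gives
$$\lambda_p(n)\ge(1-o(1))\,\theta^{1/2-\gamma}(1-\theta)^{1/2}n^\gamma=(1-o(1))\,c_pn^\gamma .$$
The matching upper bound is contained in Theorem~\ref{twrbound}.
\end{proof}

\section{Subspaces of a prescribed dimension and codimension}\label{seccodim}

When the codimension is comparable to the dimension, Lewis's density has to be replaced by one which takes into account both the subspace and its orthogonal complement. The proportions are determined by the following majorant.

\begin{lem}\label{lemaffine}
Let $\frac2{q+2}<\theta\le\frac12$. There exist $a\ge b>0$ such that the function $k(t)=at+b(1-t)$ satisfies
$$t(1-t)\le k(t)^{2\gamma}\qquad\text{and}\qquad t^2\le4k(t)^{2\gamma}\qquad\text{for } t\in[0,1],$$
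with equality in the first inequality at $t=\theta$.
\end{lem}

\begin{proof}
Let $r=\frac1{2\gamma}=\frac q{q-2}$ and $\tau=r-(2r-1)\theta$. The assumption on $\theta$ means that $\frac12\le\tau<1$. Put $x=t/\theta$ and $y=(1-t)/(1-\theta)$, so that $\theta x+(1-\theta)y=1$. Two applications of the weighted AM--GM inequality give
$$(xy)^r=x^\tau y^{1-\tau}\big(x^\theta y^{1-\theta}\big)^{2r-1}\le\tau x+(1-\tau)y,$$
with equality at $t=\theta$. Hence the first inequality holds with
$$a=\big(\theta(1-\theta)\big)^r\,\frac\tau\theta,\qquad b=\big(\theta(1-\theta)\big)^r\,\frac{1-\tau}{1-\theta},$$
and $a\ge b>0$ because $\theta\le\tau<1$. Moreover, $a^{2\gamma}\ge k(\frac12)^{2\gamma}\ge\frac14$. Thus $k(t)^{2\gamma}\ge(at)^{2\gamma}\ge t^2/4$.
\end{proof}

For a probability vector $\mu\in\mathbb{R}^N$ with positive coordinates, the map $J_\mu x=(\mu_i^{-1/p}x_i)_i$ is an isometry of $\ell_p^N$ onto $L_p(\mu)$. Given a subspace $Y\subseteq\ell_p^N$, let $P_\mu$ be the projection onto $J_\mu Y$ which is orthogonal in $L_2(\mu)$. Let $\theta_i(\mu)$ be the $i$-th diagonal entry of its matrix in the canonical basis.

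\begin{lem}\label{lemdensity}
Let $Y\subseteq\ell_p^N$ have dimension $n$, let $k(t)=at+b(1-t)$ with $a\ge b>0$, and put $Z=an+b(N-n)$. Then there exists $\mu$ such that $k(\theta_i(\mu))=Z\mu_i$ for all $1\le i\le N$.
\end{lem}

\begin{proof}
The numbers $\theta_i(\mu)$ lie in $[0,1]$, have sum $n$ and depend continuously on $\mu$. Hence $\mu\mapsto(k(\theta_i(\mu))/Z)_i$ is a continuous self-map of the set of probability vectors whose coordinates are all at least $b/Z$. This set is non-empty, compact and convex, so Brouwer's theorem provides a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twrcodim}]
Write $N=n+m$ and $\Phi=\Phi_p(n,m)$. If $Q$ is a projection from $\ell_{p'}^N$ onto the annihilator of $Y$, then $\id-Q^*$ is a projection onto $Y$. Hence $\lambda_p(n,N)\le1+\lambda_{p'}(m,N)$. Since $\Phi_{p'}(m,n)=\Phi$, the upper bound will follow once we show that
\begin{equation}\label{eqgoal}
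\lambda_p(n,N)\le\Phi+3\sqrt\Phi+2\qquad\text{for } n\le m .
\end{equation}
This is trivial for $n=1$, and it follows from Theorem~\ref{twrbound} if $m\ge\frac q2n$. In the remaining case $\theta=n/N$ satisfies the assumption of Lemma~\ref{lemaffine}. Take the function $k$ from that lemma. Given an $n$-dimensional subspace $Y\subseteq\ell_p^N$, take $Z$ and $\mu$ from Lemma~\ref{lemdensity}, and let $P=P_\mu$. Note that $Z=Nk(\theta)$, so
$$Z^\gamma=N^\gamma\sqrt{\theta(1-\theta)}=\Phi .$$
Since $P$ is self-adjoint, its norms on $L_q(\mu)$ and $L_s(\mu)$ coincide. We shall estimate the latter.

Let $A\subseteq\{1,\ldots,N\}$ be a non-empty set with indicator $\chi$. Consider the operators $B=\chi P\chi$ and $K=k(B)$ on $L_2(A,\mu)$. We have $0\le B\le\id$. The operator $K=aB+b(\id-B)$ is positive definite, and its diagonal entries are $k(\theta_i(\mu))=Z\mu_i$. Thus $\|K^{1/2}(e_i/\mu_i)\|_2^2=Z$ for $i\in A$, which means that $K^{1/2}$ has norm $\sqrt Z$ as an operator from $L_1(A,\mu)$ to $L_2(A,\mu)$. The imaginary powers of $K$ are unitary. We apply Stein's interpolation theorem \cite{stein} to the family $K^{z/2}$, $0\le\re z\le1$, after complexifying if $\K=\mathbb{R}$. At the point $z=2\gamma$ it gives
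$$\|K^\gamma g\|_2\le Z^\gamma\|g\|_s=\Phi\|g\|_s$$
for every $g$ supported in $A$. For such $g$, Lemma~\ref{lemaffine} and the spectral theorem yield
\begin{equation}\label{eqblocks}
\begin{aligned}
\|(1-\chi)Pg\|_2^2&=\langle(B-B^2)g,g\rangle\le\langle K^{2\gamma}g,g\rangle\le\Phi^2\|g\|_s^2,\\
\|\chi Pg\|_2^2&=\langle B^2g,g\rangle\le4\langle K^{2\gamma}g,g\rangle\le4\Phi^2\|g\|_s^2 .
\end{aligned}
\end{equation}

Now let $g$ be any function with $\|g\|_s=1$, and let $\beta>0$. Take $A=\{|g|^s>1/\beta\}$ and write $g_1=\chi g$, $g_0=g-g_1$. Then $\mu(A)\le\beta$ and
$$\|g_0\|_2^2\le\beta^{-(2-s)/s}\|g_0\|_s^s\le\beta^{-2\gamma}.$$
By H\"older's inequality and \eqref{eqblocks},
$$\|Pg\|_s\le\|Pg_0\|_2+\|(1-\chi)Pg_1\|_2+\mu(A)^\gamma\|\chi Pg_1\|_2\le\beta^{-\gamma}+\Phi+2\beta^\gamma\Phi .$$
The choice $\beta^\gamma=(2\Phi)^{-1/2}$ gives $\|P\|\le\Phi+2\sqrt{2\Phi}$, which proves \eqref{eqgoal}.

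For the lower bound, let $\theta$ be the point of the interval $[\frac2{q+2},\frac q{q+2}]$ nearest to $n/(n+m)$, and let $M=\min\{n/\theta,m/(1-\theta)\}$. Then
$$n\ge\theta M,\qquad m\ge(1-\theta)M,\qquad\Phi_p(n,m)=\sqrt{\theta(1-\theta)}\,M^\gamma .$$
Every sequence of pairs $(n,m)$ with $\min\{n,m\}\to\infty$ has a subsequence along which $\theta$ converges to a point of $(0,1)$. Along this subsequence, Lemma~\ref{lemlower} gives $\lambda_p(n,n+m)\ge(1-o(1))\Phi_p(n,m)$. Since $\Phi_p(n,m)\to\infty$, the proof is complete.
\end{proof}

\section{Exact values of the maximal projection constant}\label{secexact}

We conclude by showing that the equality case of Theorem~\ref{twrbound} does occur.

\begin{cor}\label{corexact}
Let $n\ge2$ and suppose that $\K^n$ contains an ETF of $N$ vectors, where $N\ge2n$ or $(n,N)=(2,3)$. Then there exists $p\in(2,\infty)$ such that
$$\lambda_p(n)=\lambda_{p'}(n)=\psi_p(n,N).$$
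For these two exponents, the extremal subspaces are exactly those of the form \eqref{eqextremal} with an ETF of $N$ vectors.
\end{cor}

\begin{proof}
By Theorem~\ref{twrbound} and the identity $\psi_p=\psi_{p'}$, it suffices to find $p>2$ with $N_p(n)=N$. The function $(p,x)\mapsto\psi_p(n,x)$ is continuous on $(2,\infty)\times[n,\infty]$, and for each $p$ it has a unique maximum point in $x$. Hence $N_p(n)$ is continuous in $p$. We shall show that it is greater than $N$ for large $p$ and smaller than $N$ for $p$ close to $2$. Below we write $\theta=n/x$ and $\varphi=\varphi(n,x)$.

As $p\to\infty$, uniformly for $x\in[n,N+1]$,
$$\psi_p(n,x)\to\theta\big(1+(x-1)\varphi\big)=\theta+\sqrt{(1-\theta)(n-\theta)}.$$
The limit is strictly decreasing in $\theta$, and so strictly increasing in $x$. Thus $N_p(n)>N$ for large $p$.

For $p$ close to $2$, put $\xi=2\gamma\log\varphi$. Since $q-2=2\gamma q$ and $2-s=2\gamma s$, we have
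$$\psi_p(n,x)=\big(\theta+(1-\theta)e^{q\xi}\big)^{1/q}\big(\theta+(1-\theta)e^{-s\xi}\big)^{1/s}.$$
Taylor expansion gives, uniformly for $\theta\in[0,\frac45]$,
$$\log\psi_p(n,x)=2\gamma^2h(\theta)+O(\gamma^3),\qquad\text{where } h(\theta)=\theta(1-\theta)\log^2\frac{n-\theta}{1-\theta}.$$
It is therefore enough to find $\theta_1\le\frac45$ such that $h(\theta_1)$ exceeds the maximum of $h$ on $[0,n/N]$. If $N\ge2n$, such a point exists because $h$ is increasing on $[0,\frac12]$ and $h'(\frac12)>0$. If $(n,N)=(2,3)$, then $h\le\frac14\log^24<0.49$ on $[0,\frac23]$, while $h(\frac45)=\frac4{25}\log^26>0.51$.
\end{proof}

For every prime $\pi\equiv1\pmod4$, Paley's symmetric conference matrix \cite{paley} gives a real ETF with $N=2n=\pi+1$. Corollary~\ref{corexact} thus provides exact values of $\lambda_p(n)$ in infinitely many dimensions. For $n=2$ it shows that there is an exponent $p>2$ for which
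\begin{equation}\label{eqplane}
\lambda_p(2)=\frac13\big(1+2^{p-1}\big)^{1/p}\big(1+2^{p'-1}\big)^{1/p'},
\end{equation}
and the maximum is attained by the plane $x_1+x_2+x_3=0$ in $\ell_p^3$.

\begin{remark}
As $p\to\infty$, the right-hand side of \eqref{eqplane} tends to Gr\"unbaum's constant $\frac43$. We do not know whether \eqref{eqplane} holds for real scalars and all sufficiently large $p$. More generally, when $N_p(n)$ is not the cardinality of an ETF in $\K^n$, our results leave the exact value of $\lambda_p(n)$ undetermined and give only the bound of Theorem~\ref{twrbound} and the asymptotics of Theorem~\ref{twrlimit}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bukhcox} B. Bukh, C. Cox, \emph{Nearly orthogonal vectors and small antipodal spherical codes}, Israel J. Math. 238 (2020), 359--388.

\bibitem{chalmerslewicki} B. L. Chalmers, G. Lewicki, \emph{A proof of the Gr\"unbaum conjecture}, Studia Math. 200 (2010), 103--129.

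\bibitem{chalmersmetcalf} B. L. Chalmers, F. T. Metcalf, \emph{A characterization and equations for minimal projections and extensions}, J. Operator Theory 32 (1994), 31--46.

\bibitem{dl} B. Der\k{e}gowska, B. Lewandowska, \emph{A simple proof of the Gr\"unbaum conjecture}, J. Funct. Anal. 285 (2023), 109950.

\bibitem{dl2} B. Der\k{e}gowska, B. Lewandowska, \emph{From Sidelnikov--Welch bounds to projection constants}, arXiv:2609.29422.

\bibitem{fmt} M. Fickus, D. G. Mixon, J. C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. 436 (2012), 1014--1027.

\bibitem{franchetti} C. Franchetti, \emph{The norm of the minimal projection onto hyperplanes in $L^p[0,1]$ and the radial constant}, Boll. Un. Mat. Ital. B (7) 4 (1990), 803--821.

\bibitem{goethalsseidel} J.-M. Goethals, J. J. Seidel, \emph{Strongly regular graphs derived from combinatorial designs}, Canad. J. Math. 22 (1970), 597--614.

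\bibitem{grunbaum} B. Gr\"unbaum, \emph{Projection constants}, Trans. Amer. Math. Soc. 95 (1960), 451--465.

\bibitem{kadecsnobar} M. I. Kadec, M. G. Snobar, \emph{Certain functionals on the Minkowski compactum}, Mat. Zametki 10 (1971), 453--457.

\bibitem{kobos} T. Kobos, \emph{Spaces with the maximal projection constant revisited}, arXiv preprint, 2025.

\bibitem{konig} H. K\"onig, \emph{Spaces with large projection constants}, Israel J. Math. 50 (1985), 181--188.

\bibitem{kll} H. K\"onig, D. R. Lewis, P.-K. Lin, \emph{Finite dimensional projection constants}, Studia Math. 75 (1983), 341--358.

\bibitem{ktj} H. K\"onig, N. Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. 119 (1994), 253--280.

\bibitem{kmmp} H. Kumar, B. Mohar, S. A. Mojallal, S. Pragada, \emph{Stability of maximal relative projection constants}, arXiv:2609.03200.

\bibitem{lewis} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212.

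\bibitem{murray} F. J. Murray, \emph{On complementary manifolds and projections in spaces $L_p$ and $l_p$}, Trans. Amer. Math. Soc. 41 (1937), 138--152.

\bibitem{paley} R. E. A. C. Paley, \emph{On orthogonal matrices}, J. Math. and Phys. 12 (1933), 311--320.

\bibitem{polyaszego} G. P\'olya, G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{stw} V. Sivashankar, Q. Tang, T. Wakhare, \emph{Graph eigenvalues and projection constants}, arXiv:2608.02429.

\bibitem{sobczyk} A. Sobczyk, \emph{Projections in Minkowski and Banach spaces}, Duke Math. J. 8 (1941), 78--106.

\bibitem{stein} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956), 482--492.

\bibitem{wilson} R. M. Wilson, \emph{Decompositions of complete graphs into subgraphs isomorphic to a given graph}, Congr. Numer. 15 (1976), 647--659.

\bibitem{wojtaszczyk} P. Wojtaszczyk, \emph{Banach Spaces for Analysts}, Cambridge University Press, 1991.

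\end{thebibliography}

\end{document}
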